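# Sharp Tightness Thresholds of SDP from Two to Polynomially Many Communities

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask when the planted partition is the unique optimizer of the standard semidefinite relaxation in the balanced stochastic block model with $n=km$ vertices. Guo, Fang and Lu answered this for $k\asymp\log m$ and edge probabilities of order $\log m/m$, outside two critical cases. We prove a sharp threshold for all $2\le k\le n^{1/2-c}$ at all edge densities bounded away from one, and for larger $k$ in sparse graphs. With more than $\sqrt n$ communities, entrywise nonnegativity changes the answer. The spectral constant $2$ is replaced by a staircase $\tfrac12,1,\tfrac{1+\sqrt7}3,\sqrt2,\dots$, which we determine between consecutive jumps. We also settle both critical cases of the logarithmic regime: for $k=\gamma\log m+O(1)$, the planted matrix is not optimal in either.

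## 1 Introduction

A semidefinite program (SDP) for community recovery is *tight* if its only optimizer is the planted community matrix. In the balanced stochastic block model, two effects can destroy tightness. A few vertices may have small degree margins, or the bulk of the noise may exceed the signal. Guo, Fang and Lu (2026) showed how these effects interact when the number of communities is logarithmic and the edge probabilities are fixed multiples of $\log m/m$. We extend their tightness theorem in three directions.

First, one formula gives the threshold for every $k\le n^{1/2-c}$, in both sparse and dense graphs (Theorem 2.1). Second, the formula is false for larger $k$ unless the graph is sparse. Let $a$ be the expected degree margin and $2\sigma$ the norm of the noise. If $\sigma\gg\log n$, $\sigma^R\ll m\ll\sigma^{R+1}$ and $m\le n^{1/2-c}$, the threshold is $a=\lambda_R\sigma$ for an explicit $\lambda_R<2$ (Theorem 2.2). Third, we decide the critical cases left open in the logarithmic regime (Theorem 2.3).

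Our failure proofs start from the optimality conditions. An optimal planted matrix has a dual certificate, and we bound all multipliers of any such certificate. It then suffices to test the certificate against an almost nonnegative matrix, with no need to construct a feasible point. Our success proofs use nonbacktracking walks to control low-margin vertices at all densities, and to add a new term to the certificate when $k$ is large.

**Relation to prior work.** The SDP attains the information threshold at logarithmic degrees for fixed $k$ (Hajek, Wu and Xu, 2016a) and for $k=o(\log n)$ (Agarwal et al., 2015). For general $k$, Chen and Xu (2016) and Hajek, Wu and Xu (2016b) give conditions up to constant factors. For a single hidden community, the latter paper has a sufficient condition with spectral constant $2$ and a necessary one with constant $1/2$. These numbers are the two ends of our staircase. That paper also derives necessary conditions from the nonexistence of dual certificates.

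The closest work is Guo, Fang and Lu (2026). From it we take the correction $\tau$, the resolvent on marked vertices, and test vectors on trees. Our certificate extends that of Agarwal et al. (2015). Nonbacktracking polynomials and quadrature were used for the Lovász theta function by Banks, Kleinberg and Moore (2017); see also Banks and Trevisan (2019). There the girth limits the degree of the polynomial, whereas here the community size does. The extremal problem behind $\lambda_R$ is classical (Szegő, 1975). Since $\lambda_1=1/2$, the SDP can be tight below the Kesten–Stigum line $a=\sigma$. Other algorithms are known to cross that line when $k\gg\sqrt n$ (Chin et al., 2025; Carpentier, Giraud and Verzelen, 2025).

## 2 Model and main results

### 2.1 Model, SDP, and degree margins

There are $k\ge2$ communities $C_1,\dots,C_k$ of size $m$, and $c(i)$ is the label of vertex $i$. Edges appear independently, with probability $p$ inside communities and $q<p$ across them. We let $m\to\infty$ and allow $k,p,q$ to depend on $m$. Throughout, $c_0>0$ is fixed and $q\le1-c_0$. With $A$ the adjacency matrix, the relaxation is
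$$
\max\ \langle A,Z\rangle\quad\text{subject to}\quad Z\succeq0,\quad Z\ge0,\quad \operatorname{diag}Z=\mathbf 1,\quad Z\mathbf 1=m\mathbf 1. \tag{SDP}
$$
The planted matrix is $Z^*_{ij}=\mathbf 1\{c(i)=c(j)\}$. Put
$$
L=\log n,\qquad a=m(p-q),\qquad \sigma=\sqrt{(n-m)q(1-q)},
$$
$$
d_{i,s}=\sum_{j\in C_s}A_{ij},\qquad D_{i,s}=d_{i,c(i)}-d_{i,s},\qquad \Delta_i=\min_{s\ne c(i)}D_{i,s}.
$$
Unlike Guo, Fang and Lu, we do not divide $a$ and $\sigma$ by $\log m$. For $z\ge2\sigma$ and $x\le\alpha-\beta$, define
$$
\tau(z)=\frac{z-\sqrt{z^2-4\sigma^2}}2,\qquad I_{\alpha,\beta}(x)=\sup_{\theta\ge0}\{\alpha(1-e^{-\theta})+\beta(1-e^{\theta})-\theta x\}.
$$

### 2.2 The tightness threshold

Let
$$
a_*=\min\{z\ge2\sigma:\ I_{mq+z,\,mq}(\tau(z))\ge(1-q)L\}. \tag{2.1}
$$

**Theorem 2.1 (Sharp threshold).** *Suppose that $k\le n^{1/2-c_0}$, or that $\log(\sigma+L)=o(\log m)$. Fix $\varepsilon>0$.*

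1. *If $a\ge(1+\varepsilon)a_*$, the SDP is tight with high probability.*
2. *If $a\le(1-\varepsilon)a_*$, then with high probability it is not tight. If also $mq+\sigma\gtrsim L$, then with high probability $Z^*$ is not optimal.*

For $k/\log m\to\gamma$ and $p,q$ fixed multiples of $\log m/m$, this is Theorem 2.1 of Guo, Fang and Lu. The extra condition in part 2 cannot simply be dropped, since $Z^*$ is always optimal when $q=0$.

### 2.3 More than $\sqrt n$ communities

Set $\lambda_R=2\cos\theta_R$, where $\theta_{2j}=\pi/(j+2)$ and $\theta_{2j+1}$ is the smallest positive root of
$$
(j+3)\sin((j+2)\theta)+(j+2)\sin((j+3)\theta)=0. \tag{2.2}
$$
A sign change gives $\pi/(j+3)<\theta_{2j+1}<\pi/(j+2)$. Hence $\lambda_R\uparrow2$.

**Theorem 2.2 (Staircase).** *Suppose that $m\le n^{1/2-c_0}$ and $\sigma/L\to\infty$. Fix $R\ge1$ and $\varepsilon>0$. With high probability:*

1. *the SDP is tight if $m=o(\sigma^{R+1})$ and $a\ge(1+\varepsilon)\lambda_R\sigma$;*
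2. *$Z^*$ is not optimal if $\sigma^R=o(m)$ and $a\le(1-\varepsilon)\lambda_R\sigma$;*
3. *$Z^*$ is not optimal if $m=o(\sigma)$ and $p\le1-c_0$.*

### 2.4 The critical cases

Fix $\alpha>\beta>0$ and $\gamma>0$. Let $p=\alpha\log m/m$, $q=\beta\log m/m$ and $k/\log m\to\gamma$. Write
$$
\hat a=\alpha-\beta,\qquad\hat\sigma=\sqrt{\beta\gamma},\qquad\hat\tau=\tfrac12\big(\hat a-\sqrt{\hat a^2-4\hat\sigma^2}\big).
$$
Call the parameters *critical* if $\hat a=2\hat\sigma$ and $I_{\alpha,\beta}(\hat\sigma)\ge1$, or if $\hat a>2\hat\sigma$ and $I_{\alpha,\beta}(\hat\tau)=1$.

**Theorem 2.3 (Critical cases).** *For critical parameters there is $c_*>0$ such that $Z^*$ is not optimal with high probability whenever*
$$
k\ge\gamma\log m-c_*\sqrt{\log m\,\log\log m}.
$$
*There is also a sequence with $k/\log m\to\gamma$ along which the SDP is tight with high probability.*

Thus the limit $\gamma$ alone does not decide the critical cases. For $k=\gamma\log m+O(1)$ the dichotomy is complete: the SDP is tight if $\hat a>2\hat\sigma$ and $I_{\alpha,\beta}(\hat\tau)>1$, and $Z^*$ is not optimal in every other case.

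## 3 Establishing the thresholds

Let $X$ be the centered cross-community adjacency matrix divided by $\sigma$. Let $B_\ell$ sum the $X$-weights of nonbacktracking walks of length $\ell$. In operator norm, $B_\ell$ is close to the Chebyshev polynomial $U_\ell(X)$. Its entries are at least $-O(\sigma^\ell/n)$, and their absolute values are at most about $\sigma^{-\ell}+n^{-1/2}$ (Appendix B).

**Certificates.** A matrix with entries $o(a/m)$ can be absorbed into the nonnegativity multiplier at negligible cost. If $m\ll\min\{\sigma^{R+1},\sqrt n\}$, this lets us add any fixed combination of the $B_\ell$ with $\ell>R$ to $X$. The best combination lowers the top of the spectrum from $2$ to $\lambda_R$. For Theorem 2.1 we show instead that $B_\ell$ is negligible on the vertices with atypical degrees, which yields the correction $\tau$ (Appendix C).

**Tests.** A certificate can be tested against a positive semidefinite matrix whose entries are at least $-o(1/k)$. The matrix $B_\ell$ meets the entry condition if $\sigma^\ell\ll m$ or $k\le n^{1/2-c}$. The resulting extremal problem is dual to the preceding one, so the constants agree. Local failure uses trees in sparse graphs and a random set of roots in dense graphs (Appendix D).

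**Critical cases.** Comparing each vertex with $k^{1/3}$ communities at once lowers its typical margin by order $\sqrt{L\log L}$. Our tree estimate has error $O(\sqrt L)$, so it detects this shift (Appendix E).

## 4 Illustrations of the asymptotic formulas

If $mq\gg L$, the rate function is asymptotically quadratic, and (2.1) gives
$$
a_*\sim2f(k/L)\sqrt{mq(1-q)L},\qquad f(\gamma)=\begin{cases}1+\gamma/4,&\gamma\le4,\\ \sqrt\gamma,&\gamma\ge4.\end{cases}
$$
Guo, Fang and Lu obtained $f$ as an iterated limit. Theorem 2.1 shows that it is the threshold for growing degrees. The first steps of the staircase are:

| $R$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\lambda_R$ | $1/2$ | $1$ | $(1+\sqrt7)/3$ | $\sqrt2$ | $1.520\ldots$ | $(1+\sqrt5)/2$ |

## 5 Discussion

Suppose $m=n^{\mu+o(1)}$ and $1+\sigma=n^{\nu+o(1)}$ with $\mu>0$. Our theorems apply to every pair $(\mu,\nu)$, except those with $\nu>0$ for which $\mu=1/2$, or $\mu<1/2$ and $\mu/\nu$ is an integer.

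We have not found the threshold for all parameters. At a jump $m\asymp\sigma^R$ with $R\ge2$, we only place it between $\lambda_{R-1}\sigma$ and $\lambda_R\sigma$. The constant is also undetermined for $m\asymp\sigma$, and for $m=n^{1/2+o(1)}$ with polynomial degrees. The last window resembles the Lovász number of $G(n,1/2)$, whose constant was found only recently (Potechin and Xu, 2026). We do not treat $q\to1$, or polylogarithmic $m$ with $\sigma=O(L)$. All results concern tightness, not recovery after rounding.

## A Probability and random-matrix inputs

Positive constants $C,c,\eta$ may depend on fixed parameters. *Very high probability* means $1-O(n^{-10})$. It suffices to argue along subsequences, so we assume that all ratios under consideration converge in $[0,\infty]$.

Write $W=A-\mathbb EA=W^{\rm in}+W^{\rm out}$ for the parts inside and across communities, and $X=W^{\rm out}/\sigma$. With $J=\mathbf 1\mathbf 1^{\mathsf T}$, we have $\mathbb EA=(p-q)Z^*+qJ-pI$. The largest absolute entry and largest absolute row sum of a matrix are $\|\cdot\|_{\max}$ and $\|\cdot\|_{\rm row}$. The coordinate projection onto $S$ is $P_S$.

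### A.1 Reduction to the threshold scale

Feasible matrices have entries at most one. Adding an edge inside a community therefore preserves both tightness and optimality of $Z^*$ (cf. Feige and Kilian, 2001). So both probabilities are nondecreasing in $p$.

For $0\le x\le z/2$,
$$
\frac{z^2}{24(mq+z)}\le I_{mq+z,mq}(x)\le\frac{z^2}{mq+z}.
$$
The lower bound takes $\theta=z/(6(mq+z))$, and the upper bound takes $x=0$. Hence $a_*\asymp\sigma+L+\sqrt{mqL}$, which is $o(m)$ in Theorem 2.1.

By monotonicity, we may decrease $\varepsilon$ and assume $a=(1\pm\varepsilon)a_*$ in Theorem 2.1. Likewise we assume $a=(1\pm\varepsilon)\lambda_R\sigma$ in parts 1 and 2 of Theorem 2.2. Except in part 3 of Theorem 2.2, we then always have
$$
a\gtrsim\sigma+L+\sqrt{mqL},\qquad m/L\to\infty. \tag{A.1}
$$
In particular, $mp\lesssim a^2/L$ and $mq\lesssim a^2/k$. If $\sigma\asymp a$, then also $k\gtrsim L$.

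### A.2 Degrees and norms

Let $\zeta$ be a sum of independent centered variables bounded by one, with variance $v\lesssim a^2/L$. For fixed $\delta>0$, Bennett's inequality gives
$$
\mathbb P(|\zeta|>\delta a)\le n^{-\eta},\qquad\mathbb P(|\zeta|>Ca)\le n^{-20}. \tag{A.2}
$$
If $v=o(a^2/L)$, it gives $\mathbb P(|\zeta|>\delta a)\le n^{-20}$ for every fixed $\delta$.

Call $i$ *marked* if $|d_{i,s}-\mathbb Ed_{i,s}|>\delta a$ for some $s$, and let $S$ be the marked set. Put $\omega=1+\max_{i,s}|d_{i,s}-mq|$.

**Lemma A.1 (Marked vertices).** *With very high probability $\omega=O(a)$, and, if $k>L^2$, all cross degrees are within $\delta a$ of $mq$. Conditional on the values of boundedly many edges, any fixed number $f$ of distinct vertices are all marked with probability at most $n^{-\eta f}$. Here $\eta\in(0,1)$ does not depend on $f$.*

*Proof.* The first assertions follow from (A.2), since $mq=o(a^2/L)$ when $k>L^2$. A union bound over $s$ then shows that one vertex is marked with probability at most $n^{-\eta}$, for some $\eta$. For the joint bound, delete the conditioned edges and the edges among the $f$ vertices. The degrees change by $O(1)$ and become independent across these vertices. Apply the one-vertex bound with $\delta/2$. ∎

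Markov's inequality gives $|S|\le n^{1-\eta/2}$ with high probability. If $mp=o(a^2/L)$, then $S=\varnothing$ with very high probability.

We use two published bounds for a symmetric $n\times n$ matrix $M$ with independent centered upper-triangular entries.

- If the entries are bounded by one and the row sums of variances are at most $v$, then $\mathbb P(\|M\|\ge5\sqrt v+t)\le ne^{-ct^2}$ (Bandeira and van Handel, 2016, Corollary 3.12 and Remark 3.13).
- Suppose the row sums of variances are at most one, each variance is at most $2/n$, and $|M_{ij}|\le1/b$ with $1\le b\le2^{-1/9}n^{1/10}$. Then $\mathbb P(\|M\|\ge2+C\sqrt L/b+t)\le2e^{-cb^2t^2}$ (Benaych-Georges, Bordenave and Knowles, 2020, Theorem 2.7 and (2.4)).

Under (A.1), the first gives, with very high probability,
$$
\|W^{\rm in}\|=o(a),\qquad\|W^{\rm out}\|\le C(\sigma+\sqrt L). \tag{A.3}
$$
If $\sigma\gtrsim L$, the second bound with $b=\min\{\sigma,n^{1/11}\}$ and Bernstein's inequality give, with very high probability and uniformly in $i$,
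$$
\|X\|\le2+o(1),\qquad\sum_jX_{ij}^2=1+O(\sqrt L/\sigma),\qquad\|X\|_{\rm row}\le C\sigma. \tag{A.4}
$$

### A.3 The smallest margins

**Lemma A.2 (Extreme margins).** *Work under the hypotheses of Theorem 2.1, and write $\tau=\tau(a)$.*

1. *If $a=(1+\varepsilon)a_*$, then $\min_i\Delta_i\ge\tau+\delta_0a$ with high probability, for some fixed $\delta_0>0$.*
2. *Suppose $a=(1-\varepsilon)a_*$ and $\lim a/\sigma>2$. Then $a\asymp L+\sqrt{mqL}$. If $mq+\sigma=o(L)$, then $mp\sim(1-\varepsilon)L$. If $mq+\sigma\gtrsim L$, there are $\delta_0,\eta>0$ such that, with very high probability, for every $s$ at least $n^\eta$ vertices outside $C_s$ have $D_{i,s}\le\tau-\delta_0a$. When $k\le L^2$, every community other than $C_s$ contains $n^\eta$ such vertices.*

*Proof.* Suppose first that $a_*\gg L+\sqrt{mqL}$. Then $mp=o(a^2/L)$, so no vertex is marked, and part 1 follows from $\tau\le a/2$. This case cannot occur in part 2, where (2.1) holds with equality.

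Now let $a_*\asymp L+\sqrt{mqL}$, and define
$$
J_u(x)=\lim\frac{I_{mq+ua_*,\,mq}(xa_*)}{(1-q)L},\qquad\tau_u=\lim\frac{\tau(ua_*)}{a_*}.
$$
Here $x<u$, and we also require $x\ge0$ if $mq=o(L)$. Take $a=ua_*$ and $\theta=O(L/a_*)$. There are two cases.

- If $mq=O(L)$, then $p,q\to0$, and $\log\mathbb Ee^{-\theta D_{i,s}}=mp(e^{-\theta}-1)+mq(e^\theta-1)+o(L)$.
- If $mq\gg L$, then $p/q\to1$, and $\log\mathbb Ee^{-\theta D_{i,s}}=-\theta a+mq(1-q)\theta^2+o(L)$. Also $I_{mp,mq}(xa_*)\sim(a-xa_*)^2/(4mq)$.

In both cases, the Gärtner–Ellis theorem gives
$$
\mathbb P(D_{i,s}\le xa_*)=n^{-J_u(x)+o(1)}
$$
in the interior of the domain. The function $J_u(x)$ is continuous, decreasing in $x$, and strictly increasing in $u$. The limit $\tau_u$ is nonincreasing in $u$.

For $u=1+\varepsilon$, we obtain $J_u(\tau_u)>J_1(\tau_1)\ge1$. So $\mathbb P(D_{i,s}\le\tau+\delta a)\le n^{-1-\eta}$ for small $\delta$. If $k\le L^2$, take a union bound over $(i,s)$. If $k>L^2$, Lemma A.1 reduces the problem to one $s$ for each $i$. This proves part 1.

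For $u=1-\varepsilon$, we obtain $J_u(\tau_u)<J_1(\tau_1)=1$. If $mq+\sigma=o(L)$, the equality reads $a_*\sim L$, as claimed. Otherwise $\tau_u$ is interior to the domain, so
$$
\mathbb P(D_{i,s}\le\tau-3\delta_0a)\ge2n^{-1+2\eta}
$$
for small $\delta_0,\eta$. Fix a pool of $\lfloor m/L\rfloor$ vertices in each community. For a pool vertex $i\notin C_s$, form $D_i'$ from $D_{i,s}$ by replacing its edges to its own pool by their means. These edges have total variance $o(a^2/L)$, so $|D_i'-D_{i,s}|\le\delta_0a$ except with probability $n^{-20}$. The $D_i'$ are independent, and each is at most $\tau-2\delta_0a$ with probability at least $n^{-1+2\eta}$. Chernoff's bound gives both counts. ∎

## B Nonbacktracking matrices and extremal polynomials

Let $\mu_{\rm sc}$ be the semicircle law on $[-2,2]$. Its orthonormal polynomials satisfy $U_0=1$, $U_1=x$ and $xU_\ell=U_{\ell+1}+U_{\ell-1}$.

A walk $i_0,\dots,i_\ell$ is *nonbacktracking* if $i_{t+1}\ne i_{t-1}$ for all $t$. Let $B_\ell(i,j)$ be the sum of $\prod_tX_{i_{t-1}i_t}$ over such walks from $i$ to $j$, with $B_0=I$. Let $N_\ell(i,j)$ count those that use only cross-community edges of the graph. In B.1 and B.2 we assume $\sigma\gtrsim L$.

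We repeatedly use the following fact.

**(∗)** Add to a graph a nonbacktracking walk whose endpoints are already vertices of that graph. If the walk has a new edge, then it adds more edges than vertices.

Indeed, each new vertex meets at least two new edges, and some new edge meets an old vertex.

### B.1 Norms and entries

**Lemma B.1 (Walk counts).** *Fix $\ell\ge1$ and $\kappa>0$. With very high probability, $\|N_\ell\|_{\max}\le C$ if $\sigma^\ell\le n^{1/2-\kappa}$. Under (A.1), also $\max_i\sum_{j\in S}N_\ell(i,j)\le C$ if $\sigma=n^{o(1)}$.*

*Proof.* List the counted walks from $i$ to the target set, which is $\{j\}$ or $S$. Call a walk *new* if it has an edge or a final vertex different from those of all earlier walks. Fix an integer $h$. If fewer than $h$ walks are new, all walks lie in a graph with at most $h\ell$ edges, so their number is bounded.

Otherwise, the first $h$ new walks form a connected graph with $v$ vertices, $e\le h\ell$ edges and $f$ final vertices. By (∗), $x=e-v+1$ satisfies $x+f\ge h$. There are boundedly many shapes, and the expected number of copies of each is at most
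$$
n^vq^e\le Cn^{1-x}\sigma^{2h\ell}.
$$
For a single target, $f=1$, and this is at most $Cn^{2-2\kappa h}$. For the target $S$, Lemma A.1 supplies a further factor $n^{-\eta f}$, giving $n^{1-\eta h+o(1)}$. Take $h$ large. ∎

**Lemma B.2 (Nonbacktracking matrices).** *Fix $\ell\ge1$ and $\kappa>0$. Then $\mathbb EB_\ell(i,j)^2\le C/n$ for all $i,j$. With very high probability:*

1. $\|B_\ell-U_\ell(X)\|\le C\sqrt L/\sigma$;
2. $\|B_\ell\|_{\rm row}\le C\sigma^\ell$, *and* $B_\ell=((1-q)/\sigma)^\ell N_\ell+O(\sigma^\ell/n)$ *entrywise*;
3. $\|B_\ell\|_{\max}\le C\sigma^{-\ell}+n^{-1/2+\kappa}$;
4. $B_\ell\ge-C\min\{\sigma^\ell/n,\ n^{-1/2+\kappa}\}$ *entrywise*.

*Proof.* *Part 1.* Let $E_r=(X_{ij}^r)_{i,j}$ for odd $r$, and $E_r=\operatorname{diag}(\sum_jX_{ij}^r)$ for even $r$. Let $T_r$ sum the weights of walks of length $\ell+1$ whose first $r$ steps oscillate on one edge and which never backtrack afterwards. Then
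$$
E_rB_{\ell+1-r}=T_r+T_{r+1},\qquad T_1=B_{\ell+1},\qquad T_{\ell+2}=0.
$$
Hence $B_{\ell+1}=\sum_{r=1}^{\ell+1}(-1)^{r-1}E_rB_{\ell+1-r}$. By (A.4), $\|E_2-I\|\le C\sqrt L/\sigma$ and $\|E_r\|\le C/\sigma$ for $r\ge3$. Induction on $\ell$ finishes the proof.

*Part 2.* The row bound follows from (A.4). Non-edges have $|X_{uv}|\le q/\sigma\le C\sigma/n$. Thus the walks from $i$ to $j$ that use a non-edge have total absolute weight at most $\ell\,\|X\|_{\rm row}^{\ell-1}\,C\sigma/n$.

*Moments.* Expand $\mathbb EB_\ell(i,j)^{2h}$ as a sum over $2h$ walks. A nonzero term uses each of its $e$ distinct edges at least twice, so $e\le h\ell$. Let $v$ be its number of vertices outside $\{i,j\}$, and put $x=e-v$. By (∗), $x\ge1$ and at most $x$ walks add edges, so $e\le x\ell$. For $r\ge2$ we have $\mathbb E|X_{uv}|^r\le2\sigma^{2-r}/n$. Each of the boundedly many shapes therefore contributes at most
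$$
Cn^{v-e}\sigma^{2e-2h\ell}\le Cn^{-x}\sigma^{-2\ell(h-x)_+}\le C\max\{n^{-1},\sigma^{-2\ell}\}^h.
$$
For $h=1$, the middle expression is at most $C/n$.

*Parts 3 and 4.* If $\sigma^\ell\le n^{1/2-\kappa/2}$, part 3 follows from part 2 and Lemma B.1. Otherwise use Markov's inequality with $h$ large. Part 4 follows from part 2, together with part 3 when $\sigma^\ell>\sqrt n$. ∎

Expand a polynomial $\phi$ of bounded degree and bounded coefficients in the $U_\ell$. Parts 1 and 3 give
$$
\Big\|\phi(X)-\Big(\int\phi\,d\mu_{\rm sc}\Big)I\Big\|_{\max}\le C\big(\sqrt L/\sigma+n^{-1/4}\big). \tag{B.1}
$$

### B.2 Compression to the marked set

**Proposition B.3 (Marked compression).** *Assume (A.1) and $\sigma\asymp a$. For fixed $\delta>0$ and $\ell\ge1$, $\|P_SB_\ell P_S\|\to0$ in probability.*

*Proof.* If $\sigma=n^{o(1)}$, Lemmas B.1 and B.2 bound every absolute row sum by $C\sigma^{-\ell}+C|S|\sigma^\ell/n=o(1)$.

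Let $\sigma\ge n^c$. If $k>L^2$, then $mp=o(a^2/L)$ and $S$ is empty. So assume $k\le L^2$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $[-\delta/2,\delta/2]$ and equals one outside $(-\delta,\delta)$. Put
$$
\xi_i=\sum_s\chi\Big(\frac{d_{i,s}-\mathbb Ed_{i,s}}a\Big),\qquad\Xi=\operatorname{diag}(\xi_i)\succeq P_S.
$$
Then $\|P_SB_\ell P_S\|^{2h}\le\operatorname{Tr}(\Xi B_\ell)^{2h}$.

Expand the trace over closed chains of $2h$ nonbacktracking walks with junctions $i_1,\dots,i_{2h}$. Suppose a chain has $f$ distinct junctions, $v$ other vertices and $e$ distinct edges, with multiplicities $m_g$. Put $\psi=\prod_t\xi_{i_t}$.

For an edge $g$ with $m_g=1$, use the identity
$$
\mathbb E_g[X_g\psi]=\frac{q(1-q)}\sigma\,\big(\psi|_{A_g=1}-\psi|_{A_g=0}\big).
$$
Apply it to all $e_1$ such edges. By smoothness, the resulting mixed difference is at most $Ck^{2h}a^{-e_1}$ in absolute value. It vanishes unless all $f$ junctions are marked at level $\delta/3$ in the graph with the chain's edges deleted. This event is independent of the chain's edges and has probability at most $n^{-\eta f}$.

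Each single edge thus contributes $q(1-q)/(\sigma a)\le C/n$. Every other edge contributes at most $2\sigma^{2-m_g}/n$. Summing over labelings, one shape contributes at most
$$
Ck^{2h}\,n^{f+v-e-\eta f}\,\sigma^{-\sum_g(m_g-2)_+}.
$$
Put $x=e-v$. Connectivity gives $f\le x+1$. Applying (∗), starting from the set of junctions, gives $e\le x\ell$. Hence $\sum_g(m_g-2)_+\ge2(h-x)_+$, and the contribution is at most
$$
Ck^{2h}n^{1-\eta x-2c(h-x)_+}\le CL^{4h}n^{1-h\min\{\eta,2c\}}.
$$
This tends to zero for a large fixed $h$. ∎

### B.3 The constants $\lambda_R$

**Lemma B.4 (Extremal polynomials).** *Fix $R\ge1$.*

1. *There is $f=\sum_{\ell=0}^Rc_\ell U_\ell$ with $f\ge0$ on $[-2,2]$, all $c_\ell\ge0$, $c_0=1$ and $c_1=\lambda_R$.*
2. *For each $\delta>0$ there is a finite combination $\phi$ of the $U_\ell$ with $\ell>R$ such that $x+\phi(x)\le\lambda_R+\delta$ on $[-2,2]$.*

*Proof.* Write $\theta=\theta_R$ and $\lambda=\lambda_R$.

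If $R=2j$, let $g=\sum_{t=0}^j\sin((t+1)\theta)U_t$ and $f=g^2$. The recurrence shows that $(x-\lambda)g$ is a multiple of $U_{j+1}$.

If $R=2j+1$, let $g=\sum_{t=0}^jg_tU_t$ and $f=(x+2)g^2$, where
$$
g_t=\sin((t+1)\theta)-(-1)^{j+1-t}\,\frac{t+1}{j+2}\,\sin((j+2)\theta).
$$
Concavity of the sine on $[0,\pi]$ gives $g_t\ge0$ for $t\le j$. The formula gives $g_{j+1}=0$, and (2.2) gives $g_{j+2}=0$. The sequence $g_t$ is a linear combination of $U_t(\lambda)$ and $U_t(-2)$. Hence $(x+2)(x-\lambda)g$ lies in the span of $U_{j+1}$ and $U_{j+2}$.

In both cases, orthogonality gives $\int(x-\lambda)f\,d\mu_{\rm sc}=0$. Products of the $U_\ell$ have nonnegative coefficients in this basis. Normalizing $f$ proves part 1.

For part 2, the minimax theorem gives
$$
\inf_\phi\max_{[-2,2]}(x+\phi)=\max_\nu\int x\,d\nu,
$$
where $\nu$ ranges over probability measures on $[-2,2]$ that annihilate every $U_\ell$ with $\ell>R$. Measures on a compact interval are determined by their moments. So $\nu=f\,d\mu_{\rm sc}$ for a polynomial $f$ of degree at most $R$ that is nonnegative on $[-2,2]$.

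For even $R$, use Gauss quadrature at the zeros of $U_{j+1}$. For odd $R$, use Gauss–Radau quadrature with fixed node $-2$, at the zeros of $(j+3)U_{j+1}+(j+2)U_{j+2}$. Each rule has positive weights and nodes in $[-2,2]$, is exact up to degree $R+1$, and has largest node $\lambda$. Therefore $\int xf\,d\mu_{\rm sc}\le\lambda$. ∎

## C Dual certificates and tightness

Let $\Pi=I-Z^*/m$ and $\mathcal H=\operatorname{range}\Pi$. Put
$$
M_i=\max_{s\ne c(i)}d_{i,s},\qquad\overline M_r=\frac1m\sum_{i\in C_r}M_i,\qquad e_{rs}=\frac1m\sum_{i\in C_r}d_{i,s}.
$$
The case $K=0$ of the next lemma is due to Agarwal et al. (2015).

**Lemma C.1 (Perturbed certificate).** *Let $K=\Pi K\Pi$ be symmetric and vanish on the diagonal blocks. Set $e_0=\min_{r\ne s}e_{rs}-m\|K\|_{\max}$ and $\Lambda^*_i=\Delta_i-\overline M_{c(i)}+e_0$. If $\operatorname{diag}(\Lambda^*)-A-K$ is positive definite on $\mathcal H$, the SDP is tight.*

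*Proof.* Let $v_i=(M_i-e_0/2)/m$. Let $\Gamma$ vanish on the diagonal blocks, and for $i\in C_r$, $j\in C_s$, $r\ne s$, set
$$
\Gamma_{ij}=(M_i-d_{i,s}+M_j-d_{j,r}+e_{rs}-e_0)/m.
$$
Then $\Gamma+K\ge0$ and $\Pi\Gamma\Pi=0$. Summing over a block shows that
$$
\mathsf S=\operatorname{diag}(\Lambda^*)+v\mathbf 1^{\mathsf T}+\mathbf 1v^{\mathsf T}-A-\Gamma-K
$$
annihilates every community indicator. By hypothesis, $\mathsf S\succeq0$ with kernel $\mathcal H^\perp$. Every feasible $Z$ satisfies
$$
\langle A,Z^*-Z\rangle=\langle\mathsf S,Z\rangle+\langle\Gamma+K,Z\rangle\ge0.
$$
Equality forces $Z$ to be constant on blocks, and the constraints then give $Z=Z^*$. ∎

On $\mathcal H$, the quadratic form of $A$ equals that of $W-pI$.

### C.1 Proof of Theorem 2.1, part 1

Take $K=0$ and a small fixed $\delta$. With high probability,
$$
\overline M_r-e_0\le3\delta a\quad\text{for all }r.
$$
For $k>L^2$ this follows from Lemma A.1. For $k\le L^2$ it follows from $\omega=O(a)$ and $|S|=o(m)$. By Lemma A.2,
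$$
\Lambda_i^*\ge(1-6\delta)a\quad(i\notin S),\qquad\Lambda_i^*\ge\tau(a)+(\delta_0-3\delta)a\quad(i\in S).
$$
If $\sigma=o(a)$, then $\|W\|=o(a)$, and Lemma C.1 applies.

Suppose $\sigma\asymp a$. Decrease $\delta_0$ so that $\delta_0\le1/4$, and put $z=(1-7\delta)a$. For small $\delta$, we have $z\ge(2+\varepsilon)\sigma$ and, by (A.3),
$$
\operatorname{diag}(\Lambda^*)-W\succeq zI-W^{\rm out}-(z-x_0)P_S,\qquad x_0=\tau(z)+\delta_0a/2<z.
$$
By (A.4), $zI-W^{\rm out}\succ0$. The right-hand side is therefore positive definite provided that
$$
(z-x_0)\,\|P_S(zI-W^{\rm out})^{-1}P_S\|<1.
$$
Approximate $1/(z/\sigma-x)$ uniformly by polynomials on $[-2-\varepsilon/2,\,2+\varepsilon/2]$, and expand them in the $U_\ell$. Lemma B.2 and Proposition B.3 show that only the constant term survives compression. Thus
$$
\|P_S(zI-W^{\rm out})^{-1}P_S\|\le\int\frac{d\mu_{\rm sc}(x)}{z-\sigma x}+o(1/a)=\frac{1+o(1)}{z-\tau(z)}.
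$$
The required inequality follows. ∎

### C.2 Proof of Theorem 2.2, part 1

Here $mp=o(a^2/L)$, so every $d_{i,s}$ is within $o(a)$ of its mean. Take $\phi=\sum_{\ell>R}b_\ell U_\ell$ from Lemma B.4 with $\delta=\varepsilon\lambda_R/2$, and set $K_0=\sigma\sum b_\ell B_\ell$. Lemma B.2 gives
$$
m\|K_0\|_{\max}\le C\sigma m\big(\sigma^{-R-1}+n^{-1/2+c_0/2}\big)=o(\sigma).
$$
Obtain $K_1$ by setting the diagonal blocks of $K_0$ to zero, and let $K=\Pi K_1\Pi$. Then $\|K_1-K_0\|\le m\|K_0\|_{\max}$ and $\|K\|_{\max}\le4\|K_0\|_{\max}$. Hence $\Lambda_i^*=(1+o(1))a$ uniformly. On $\mathcal H$,
$$
A+K\preceq\sigma\big(X+\phi(X)\big)+o(\sigma)I\preceq(1+\varepsilon/2+o(1))\lambda_R\sigma I.
$$
Lemma C.1 gives tightness. ∎

## D Necessary conditions and failure

### D.1 What optimality implies

**Lemma D.1 (Bounds on every certificate).** *Let $m\ge4$, and suppose $Z^*$ is optimal. There are numbers $\Lambda_i$ and $b_s$, and a symmetric $\Gamma\ge0$ vanishing on the diagonal blocks, such that $|\Lambda_i|\le9\omega$, $\|\Gamma\|_{\rm row}\le8k\omega$, and*
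$$
\Lambda_i\le D_{i,s}\quad\text{whenever }s\ne c(i)\text{ and }b_s\le b_{c(i)}, \tag{D.1}
$$
$$
\sum_i\Lambda_i+\frac1{k-1}\sum_{i,j}\Gamma_{ij}=\overline D:=\frac1{k-1}\sum_i\sum_{s\ne c(i)}D_{i,s}. \tag{D.2}
$$
*For every vector $y\ge0$ and every matrix $Y\succeq0$,*
$$
y^{\mathsf T}Ay\le\sum_i\Lambda_iy_i^2+(q+12\omega/m)\|y\|_1^2, \tag{D.3}
$$
$$
\langle W+\Gamma,Y\rangle\le\sum_i(\Lambda_i+1)Y_{ii}+12k\omega\|Y\|. \tag{D.4}
$$

*Proof.* A convex combination of $I$ and $J$ is strictly feasible. Strong duality and complementary slackness therefore give $\Lambda,u,\Gamma$ with
$$
\mathsf S=\operatorname{diag}(\Lambda)+\frac{u\mathbf 1^{\mathsf T}+\mathbf 1u^{\mathsf T}}m+qJ-A-\Gamma\succeq0,\qquad\mathsf SZ^*=0,
$$
where $\Gamma\ge0$ vanishes on the diagonal blocks. Let $b_s$ be the average of $u$ on $C_s$, and let $g_{i,s}=\sum_{j\in C_s}\Gamma_{ij}$. For $i\in C_r$ and $s\ne r$, the equation $\mathsf SZ^*=0$ reads
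$$
\Lambda_i+u_i+b_r=d_{i,r}-mq,\qquad u_i+b_s=d_{i,s}-mq+g_{i,s}. \tag{D.5}
$$
Subtracting gives $\Lambda_i+g_{i,s}=D_{i,s}+b_s-b_r$. This proves (D.1), and summing over $i$ and $s$ proves (D.2).

Next, $\mathsf S_{ii}\ge0$ gives $(1-2/m)u_i+b_r\le\omega$. Averaging over $C_r$ gives $b_r\le\omega$. The second equation in (D.5) then gives $u_i\ge-2\omega$. Hence $b_r\ge-2\omega$ and $u_i\le6\omega$. Substitution in (D.5) bounds $\Lambda_i$ and $g_{i,s}$.

Finally, (D.3) follows from $y^{\mathsf T}\mathsf Sy\ge0$. Inequality (D.4) follows from $\langle\mathsf S,Y\rangle\ge0$, $A-qJ\succeq W-I$ and $\|u\|_2\le6\omega\sqrt n$. ∎

The variable $\overline D$ has mean $n(a-p)$ and variance $O(nmp)$.

### D.2 Bulk failure

**Proposition D.2 (Polynomial test).** *Assume (A.1), and fix $R\ge1$ and $\varepsilon>0$. Suppose $a\le(1-\varepsilon)\lambda_R\sigma$, and either $\sigma^R=o(m)$ or $k\le n^{1/2-c_0}$. Then $Z^*$ is not optimal with high probability.*

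*Proof.* Take $f$ from Lemma B.4, and set
$$
Y=\varepsilon I+\sum_{\ell=0}^Rc_\ell B_\ell.
$$
Then $\|Y-\varepsilon I-f(X)\|=o(1)$, so $Y\succeq0$ and $\|Y\|=O(1)$. By (B.1) and (A.3), uniformly in $i$,
$$
Y_{ii}=1+\varepsilon+o(1),\qquad\langle W,Y\rangle=n\sigma(\lambda_R+o(1)).
$$
Under either hypothesis, part 4 of Lemma B.2 gives $Y\ge-o(1/k)$ entrywise. So if $Z^*$ is optimal, then $\langle\Gamma,Y\rangle\ge-o(na)$. Also $\sum_i\Lambda_i\le\overline D=(1+o(1))na$. Thus (D.4) yields $\lambda_R\sigma\le(1+\varepsilon+o(1))a$, a contradiction. ∎

This proves part 2 of Theorem 2.2.

For part 3, take $Y=I+W^{\rm out}/(kq)$. Since $\sigma/(kq)\le m/\sigma\to0$, (A.4) gives $0\preceq Y\preceq2I$. Moreover, $Y$ has unit diagonal and entries at least $-1/k$. If $Z^*$ is optimal, then (D.2), (D.4) and $\omega\le m+1$ give
$$
\langle W,Y\rangle\le\overline D+O(n)=nm(p-q+o(1)).
$$
But (A.4) gives $\langle W,Y\rangle=nm(1-q+o(1))$. This contradicts $p\le1-c_0$. ∎

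### D.3 A tree test

For a set $\Sigma$ of $t$ communities, let $V_\Sigma$ be the set of vertices outside them, and put $\Delta_i^\Sigma=\min_{s\in\Sigma}D_{i,s}$ for $i\in V_\Sigma$. Let $\bar a_t$ be $mp$ minus the expected maximum of $t$ independent $\operatorname{Bin}(m,q)$ variables. In particular, $\bar a_1=a$.

**Proposition D.3 (Tree test).** *Assume (A.1) and $\sigma\asymp a$. Let $R\ge1$, possibly growing, satisfy $\sigma^R=m^{o(1)}$. Let $t=1$, or let $k\le L^2$ and $t=\lfloor k^{1/3}\rfloor$. With high probability, optimality of $Z^*$ implies the following. There is $\Sigma$ of size $t$ such that, for all $i\in V_\Sigma$ and all $w_0,\dots,w_R\ge0$,*
$$
2\sigma\sum_{\ell=1}^Rw_{\ell-1}w_\ell\le\Delta_i^\Sigma w_0^2+\bar a_t\sum_{\ell=1}^Rw_\ell^2+\frac{C\sigma}{\sqrt L}\|w\|_2^2. \tag{D.6}
$$

*Proof.* Fix $\Sigma$ and $i$. Let $d=\lfloor\sigma^2(1-C_1/\sqrt L)\rfloor$, with $C_1$ large. Grow a tree of depth $R$ from $i$, using cross-community edges inside $V_\Sigma$. Each parent in turn selects $d$ neighbors among the unused vertices.

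The queried pairs have not been examined before, and at most $2d^R=m^{o(1)}$ vertices are used. Since $t/k\lesssim L^{-1/2}$, the number of available neighbors is binomial with mean at least $\sigma^2(1-C/\sqrt L)$. Since $\sigma\gtrsim L$, each step fails with probability at most $n^{-20}$.

The tree is independent of all the margins $\Delta_j^\Sigma$. Condition on it, and let $T$ be a level other than the root, so that $|T|\gtrsim\sigma^2$. By Bernstein's inequality, the average of $d_{j,c(j)}$ over $T$ is at most $mp+O(1)$, except with probability $n^{-20}$.

The variables $\max_{s\in\Sigma}d_{j,s}$, $j\in T$, are independent and nonnegative, with second moments $O((mq+L)^2)$. Sums of independent nonnegative variables have sub-Gaussian lower tails, with the sum of second moments as variance proxy. So, except with probability $n^{-20}$, their average falls below its mean by at most
$$
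C(mq+L)\sqrt L/\sigma\le C\sigma/\sqrt L.
$$
Thus the average of $\Delta_j^\Sigma$ over $T$ is at most $\bar a_t+C\sigma/\sqrt L$. There are at most $n$ choices of $\Sigma$, so these conclusions hold simultaneously for all $\Sigma$, $i$ and levels.

Suppose $Z^*$ is optimal. Let $\Sigma$ consist of the $t$ communities with the smallest $b_s$. By (D.1), $\Lambda_j\le\Delta_j^\Sigma$ on $V_\Sigma$. Let $y$ equal $w_\ell d^{-\ell/2}$ on level $\ell$ of the tree rooted at $i$, and zero elsewhere. Then
$$
y^{\mathsf T}Ay\ge2\sqrt d\sum_{\ell=1}^Rw_{\ell-1}w_\ell,\qquad\|y\|_1^2\le2d^R\|w\|_2^2.
$$
The last term of (D.3) is $o(1)\|w\|_2^2$, and (D.6) follows. ∎

If $a>2\sigma$, put $\rho=\tau(a)/\sigma$ and $w_\ell=\rho^\ell$. Since $a=\sigma(\rho+1/\rho)$, summing the geometric series gives
$$
2\sigma\sum_{\ell=1}^Rw_{\ell-1}w_\ell-a\sum_{\ell=1}^Rw_\ell^2=\tau(a)(1-\rho^{2R}). \tag{D.7}
$$

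### D.4 Proof of Theorem 2.1, part 2

If $a_*/\sigma\to2$, apply Proposition D.2 with a large fixed $R$. Otherwise, decrease $\varepsilon$ so that $\lim a/\sigma>2$. Lemma A.2 applies, and there are four cases. We write $\tau=\tau(a)$.

*Case 1: $mq+\sigma=o(L)$.* A vertex has no neighbor in its own community with probability $(1-p)^{m-1}=n^{-1+\varepsilon+o(1)}$. Split the communities into two groups of nearly equal size. By the second moment method, each group contains such a vertex with high probability. Swapping these two vertices does not decrease the objective, so the SDP is not tight.

In the remaining cases, $mq+\sigma\gtrsim L$. We suppose $Z^*$ is optimal and derive a contradiction.

*Case 2: $\sigma=o(a)$.* Let $s$ minimize $b_s$. Lemma A.2 gives $i\notin C_s$ with $D_{i,s}\le-\delta_0a/2$. This contradicts (D.1) and (D.3), with $y$ the $i$th coordinate vector.

*Case 3: $\sigma\asymp a$ and $\sigma=n^{o(1)}$.* Under either hypothesis of the theorem, $\sigma=m^{o(1)}$. Also $\rho$ is bounded away from one. For large fixed $R$, (D.6) with $t=1$ and (D.7) give an $s$ such that $D_{i,s}\ge\tau-\delta_0a/2$ for all $i\notin C_s$. This contradicts Lemma A.2.

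*Case 4: $\sigma\asymp a$ and $\sigma\ge n^c$.* Since $a\asymp L+\sqrt{mqL}$, we have $k\asymp L$. Fix $s$ and let $V=[n]\setminus C_s$. We construct a test matrix on $V$. Each estimate below fails with polynomially small probability, so all hold simultaneously for every $s$.

In this case, $X$ and $B_\ell$ refer to the model induced on $V$. Its normalization is $(1+o(1))\sigma$, and it is independent of the margins $(D_{j,s})_{j\in V}$.

*Choice of roots.* Call $i\in V$ *eligible* if $D_{i,s}\le\tau-\delta_0a$. With $\eta$ from Lemma A.2, set $\pi=n^{\eta/2-1}$ and $N=\pi|V|\asymp n^{\eta/2}$. In each community of $V$, draw an independent $\operatorname{Bin}(m,\pi)$ number. Select that many eligible vertices uniformly at random, or select from the whole community if too few are eligible.

By symmetry within communities, the resulting set $\mathcal R$ contains each vertex of $V$ independently with probability $\pi$. It is independent of $X$. With very high probability, $|\mathcal R|\sim N$ and every root is eligible. For a large fixed $R$ and $w_\ell=\rho^\ell$, put
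$$
F=\sum_{\ell=0}^Rw_\ell B_\ell,\qquad Y=FP_{\mathcal R}F\succeq0.
$$

*Main terms.* Lemma B.2 and (B.1) give $\|Y\|=O(1)$ and, uniformly in $i$,
$$
F_{ii}=1+o(1),\qquad(F^2)_{ii}=\|w\|_2^2+o(1),\qquad(FXF)_{ii}=2\sum_{\ell=1}^Rw_{\ell-1}w_\ell+o(1).
$$
Fix a small $\delta>0$, and let $T=\{j\in V:D_{j,s}>(1+\delta)a\}$. By (A.2), $T$ has polynomially small density. Given the margins and $\mathcal R$, we have $\mathbb EF_{ij}^2\le C/n$ for $i\ne j$. Markov's inequality gives
$$
\sum_{i\in\mathcal R}\ \sum_{j\in T\setminus\{i\}}F_{ij}^2=o(N).
$$
Combining these estimates with (A.3) and (D.7), for large $R$ and small $\delta$,
$$
\langle W,Y\rangle-\sum_{j\in V}D_{j,s}Y_{jj}\ge N\Big(\delta_0a-\tau\rho^{2R}-\delta a\|w\|_2^2-o(a)\Big)\ge\tfrac12\delta_0aN. \tag{D.8}
$$

*The multiplier.* We claim that $\langle\Gamma,Y\rangle\ge-o(aN)$, uniformly over symmetric $\Gamma\ge0$ with zero diagonal and row sums $O(ka)$.

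Let $\kappa=\eta/10$. Write $F=F_1+F_2$, where $F_1$ contains the terms with $\sigma^\ell\le n^{1/2-\kappa}$. Lemma B.2 gives
$$
F_1\ge-Cn^{-1/2-\kappa},\qquad\|F_1\|_{\rm row}\le Cn^{1/2-\kappa},
$$
$$
-Cn^{-1/2+\kappa/2}\le F_2\le Cn^{-1/2+\kappa},\qquad\|F_2\|_{\rm row}\le C\sqrt n.
$$
The last bound follows from $\|F_2\|=O(1)$. For any vectors $x,y$, with negative parts $x_-,y_-$,
$$
x^{\mathsf T}\Gamma y\ge-\|\Gamma\|_{\rm row}\big(\|x\|_1\|y_-\|_\infty+\|y\|_1\|x_-\|_\infty\big).
$$
Apply this to the columns indexed by $\mathcal R$. The terms of $\langle\Gamma,Y\rangle$ that involve $F_1$ total at least $-CkaNn^{-\kappa/2}$.

For the remaining term, condition on $X$ and apply Bernstein's inequality to the independent root indicators. For all $j\ne l$,
$$
(F_2P_{\mathcal R}F_2)_{jl}=\pi(F_2^2)_{jl}+O\big(n^{-1+2\kappa}\sqrt{NL}\big).
$$
Lemma B.2 and (B.1) give $(F_2^2)_{jl}=O(n^{-c'})$ for some $c'>0$. Hence
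$$
|\langle\Gamma,F_2P_{\mathcal R}F_2\rangle|\le Cka\big(Nn^{-c'}+n^{2\kappa}\sqrt{NL}\big)=o(aN).
$$
This proves the claim.

Finally, let $s$ minimize $b_s$. By (D.1), (D.4) and the claim, the left-hand side of (D.8) is at most $o(aN)$. This contradiction completes the proof. ∎

## E The critical cases

*Proof of Theorem 2.3.* Write $H_m=\sqrt{\log m\,\log\log m}$. Take $t=\lfloor k^{1/3}\rfloor$ and $R=\lceil L^{1/3}\rceil$. Then $\sigma^R=m^{o(1)}$, so Proposition D.3 applies. Its error term is $o(H_m)\|w\|_2^2$. The hypothesis on $k$ gives
$$
\sigma\ge\hat\sigma\log m-Cc_*H_m-O(1). \tag{E.1}
$$

By moderate deviations, a $\operatorname{Bin}(m,q)$ variable exceeds its mean by $\sqrt{\beta\log m\,\log t}$ with probability $t^{-1/2+o(1)}$. The maximum of $t$ copies therefore does so with high probability. The expected shortfall of this maximum below $mq$ is $O(\sqrt L)$. Since $\log t\sim\frac13\log\log m$,
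$$
\bar a_t\le\hat a\log m-\tfrac12\sqrt\beta\,H_m. \tag{E.2}
$$
Suppose that $Z^*$ is optimal.

*The case $\hat a=2\hat\sigma$.* Use any root and $w_\ell=\sin((\ell+1)\pi/(R+2))$. Then $w_0^2/\|w\|_2^2=O(R^{-3})$, while $\Delta_i^\Sigma=O(L)$. Inequality (D.6) gives
$$
2\sigma\cos\frac\pi{R+2}\le\bar a_t+o(H_m).
$$
The left-hand side is $2\sigma-O(L^{1/3})$. For small $c_*$, this contradicts (E.1) and (E.2).

*The case $\hat a>2\hat\sigma$ and $I_{\alpha,\beta}(\hat\tau)=1$.* Use $w_\ell=\rho^\ell$ with $\rho=\hat\tau/\hat\sigma<1$, and put $c_1=\sqrt\beta\rho^2/8$. The computation in (D.7), together with (D.6), (E.1) and (E.2), gives for small $c_*$
$$
\Delta_i^\Sigma\ge\hat\tau\log m+2c_1H_m\qquad\text{for all }i\in V_\Sigma. \tag{E.3}
$$

Let $x=\hat\tau+c_1H_m/\log m$ and $\nu=\mathbb P(D_{i,s}\le x\log m)$. Tilt $D_{i,s}$ by the parameter attaining $I_{\alpha,\beta}(x)$. The tilted mean is $x\log m+o(1)$, and the tilted variance has order $L$. By the central limit theorem, the interval $[x\log m-\sqrt L,\ x\log m]$ has tilted probability bounded away from zero. Since $I_{\alpha,\beta}'(\hat\tau)<0$,
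$$
m\nu\ge m\exp\big(-I_{\alpha,\beta}(x)\log m-C\sqrt L\big)\ge e^{cH_m}.
$$

For distinct $i,j\in C_r$, the events $\{D_{i,s}\le x\log m\}$ and $\{D_{j,s}\le x\log m\}$ share only the edge $ij$. Their covariance is at most $\nu^2p/(1-p)$, as in Guo, Fang and Lu (2026, Lemma A.2). By Chebyshev's inequality, $C_r$ contains no such vertex with probability at most
$$
\frac1{m\nu}+\frac p{1-p}=o(k^{-2}).
$$
So, with high probability, such a vertex exists for every pair $r\ne s$. This contradicts (E.3).

*A tight sequence.* Replacing $\gamma$ by any fixed $\gamma'\in(0,\gamma)$ strictly decreases $\hat\sigma$ and $\hat\tau$. In both critical cases, the new parameters satisfy $\hat a>2\hat\sigma$ and $I_{\alpha,\beta}(\hat\tau)>1$. Theorem 2.1 gives tightness with high probability for $k=\lfloor\gamma'\log m\rfloor$. Letting $\gamma'$ increase to $\gamma$ sufficiently slowly with $m$ gives the required sequence. ∎
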